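# A short proof that the stochastic solution of a degenerate Cauchy problem is classical

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $dX=\sigma(X)\,dW$ on $(0,\infty)$, with absorption at $0$. For locally Hölder $\sigma$, Chen, Huang, Song and Zhu proved that $\mathbb E_x\,g(X_{T-t})$ is a classical solution of the associated Cauchy problem. They also proved that uniqueness holds among solutions of linear growth exactly when $\int_1^\infty x\,\sigma^{-2}(x)\,dx=\infty$. We give an elementary proof that needs only continuity of $\sigma$. A Fourier transform in time reduces interior regularity to one integration by parts in an ordinary differential equation. The proof uses no parabolic existence or regularity theorem, spectral theory, transition density or approximation scheme.

## 1. The theorem

Let $\sigma:(0,\infty)\to\mathbb R\setminus\{0\}$ be continuous, and set $\sigma(0)=0$. No behaviour of $\sigma$ near $0$ or $\infty$ is assumed. Write
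$$
L=\tfrac12\sigma^2\,\partial_x^2,\qquad m=2/\sigma^2\ \text{ on }(0,\infty).
$$

Let $\mathbb P_x$ be the law of the weak solution of $dX_t=\sigma(X_t)\,dW_t$, $X_0=x\ge0$, absorbed at $0$. We take as given the standard facts that define this model. The solution exists, is unique in law and does not explode, and $(\mathbb P_x)_{x\ge0}$ is a Borel measurable strong Markov family. See [KS, §5.5] and [ES, Corollary 4.23].

For $T>0$ and $g:[0,\infty)\to\mathbb R$, consider the problem
$$
\partial_tv+Lv=0\ \text{ on }[0,T)\times(0,\infty),\qquad v(T,x)=g(x),\qquad v(t,0)=g(0).\tag{1}
$$
Classical solutions, subsolutions ($\partial_tv+Lv\ge0$) and supersolutions ($\partial_tv+Lv\le0$) are required to lie in
$$C([0,T]\times[0,\infty))\cap C^{1,2}([0,T)\times(0,\infty)).$$
A function has *linear growth* if its modulus is at most $K(1+x)$ for some $K$. The *stochastic solution* of (1) is
$$U(t,x)=\mathbb E_x\,g(X_{T-t}).$$

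**Theorem.** *Fix $T>0$.*

**(A)** *For every continuous $g$ of linear growth, $U$ is a classical solution of (1) of linear growth.*

**(B)** *The following are equivalent.*

- (i) $\displaystyle\int_1^\infty \frac{x}{\sigma^2(x)}\,dx=\infty$.
- (ii) *If $v_1$ is a subsolution and $v_2$ a supersolution, both of linear growth, and $v_1\le v_2$ on $\{t=T\}\cup\{x=0\}$, then $v_1\le v_2$ everywhere.*
- (iii) *For every continuous $g$ of linear growth, $U$ is the only classical solution of (1) of linear growth.*
- (iv) *The uniqueness in (iii) holds for $g(x)=x$.*
- (v) *$X$ is a martingale under every $\mathbb P_x$.*

*If (i) fails, then $X$ is a strict local martingale under every $\mathbb P_x$ with $x>0$.*

This contains the main theorem of [CHSZ], Theorem 4.5, together with its companions, Theorems 4.4 and 4.9. Those results assume in addition that $\sigma$ is locally Hölder continuous and that $g$ is bounded below.

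## 2. Previous work and what is new

**The Schauder route.** For locally $\frac12$-Hölder $\sigma$, existence is due to Ekström and Tysk [ET], and the uniqueness criterion to Bayraktar and Xing [BX]. Chen, Huang, Song and Zhu [CHSZ] reached every positive Hölder exponent. They solve Dirichlet problems on rectangles, extract a limit using Schauder estimates, and identify it with $U$. For boundary continuity they use the stochastic Perron method and successive approximations of $g$.

The equivalence (i)⇔(v) is due to Delbaen and Shirakawa [DS] and Kotani [Ko]. It is reproved in [CHSZ] using Girsanov's theorem, an extension theorem for measures and Feller's test.

**One-dimensional routes.** In neighbouring settings, continuity of $\sigma$ is already known to suffice for interior regularity.

- Ekström, Janson and Tysk [EJT, Theorem 8.1 and Corollary 8.3] prove this on $\mathbb R$. They derive the equation in distributions through a chain of approximations from the smooth-coefficient theory, and then prove regularity. Their growth condition excludes $g(x)=x$ when (i) fails.
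- Ruf [R] treats arbitrary intervals, with drift and potential. He applies the spectral theorem in $L^2(m\,dx)$. He then identifies the semigroup with the expectation, using Dirichlet form theory and the transition density of Itô and McKean [IM, §4.11]. In our setting his hypothesis is $g-g(0)\in L^2(m\,dx)$, which excludes a call payoff when $\sigma(x)=x$.
- Anagnostakis, Criens and Urusov [ACU] obtain the backward equation for general one-dimensional diffusions with bounded payoffs.

**What is new.** The contribution is the proof of (A) in Section 3. It works directly with $U$, so there is no second solution to construct and identify with $U$. It is local in $x$, so payoffs of linear growth and strict local martingales need no separate treatment. Beyond calculus, it uses only Itô's formula, basic martingale facts, the strong Markov property and Fourier inversion.

One consequence is that the approximation in [CHSZ, §5], introduced for continuous $\sigma$ in case $U$ is not smooth, is unnecessary for that purpose.

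**Credit for the ingredients.** Lemma 1 is a barrier argument of Korovkin type. Lemma 2 combines Dynkin's formula with Gårding's device of averaging a semigroup against a test function. Lemma 3 is a Caccioppoli estimate, a local form of the resolvent bounds used for analytic semigroups. Energy estimates are a familiar tool for time regularity; see, for example, [HS].

The function $F$ in Section 4 comes from [DS] and [BX]. Its use in a maximum principle follows [CHSZ, Proposition 4.7] and [EJT, §4]. I claim no novelty for that step.

## 3. Proof of (A)

By Itô's formula, for $h\in C^2([0,\infty))$,
$$
h(X_t)-\int_0^tLh(X_s)\,ds\quad\text{is a local martingale.}\tag{2}
$$
Recall that a local martingale bounded below is a supermartingale. In particular, $\mathbb E_xX_t\le x$.

Let $|g(x)|\le K(1+x)$, and put $u(t,x)=\mathbb E_x\,g(X_t)$ for $t,x\ge0$. Then $u$ is Borel and
$$
|u(t,x)|\le \mathbb E_x|g(X_t)|\le K(1+x).\tag{3}
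$$
Clearly $u(0,x)=g(x)$, $u(t,0)=g(0)$ and $U(t,x)=u(T-t,x)$. It remains to show that $u$ is continuous at the boundary of the quadrant, and that in the interior it is $C^{1,2}$ with $\partial_tu=Lu$.

### Step 1. The boundary

**Lemma 1.** *The function $u$ is continuous at every point of $\{t=0\}\cup\{x=0\}$. For each $x$, the function $u(\cdot,x)$ is right-continuous.*

*Proof.* Fix $x_0\ge0$. If $x_0=0$, let $h(x)=x$. If $x_0>0$, let $h$ be a convex $C^2$ function that equals $(x-x_0)^2$ near $x_0$ and has $h''$ compactly supported in $(0,\infty)$.

In both cases $h\ge0$ and $b:=\sup Lh<\infty$. So (2) gives $\mathbb E_xh(X_t)\le h(x)+bt$.

Outside any neighbourhood of $x_0$, the function $h$ is at least a positive multiple of $1+x$. Hence for each $\varepsilon>0$ there is $C_\varepsilon$ such that $|g-g(x_0)|\le\varepsilon+C_\varepsilon h$. Therefore
$$
|u(t,x)-g(x_0)|\le\varepsilon+C_\varepsilon\,\big(h(x)+bt\big).
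$$
This proves continuity at $(0,x_0)$. When $x_0=0$ we have $b=0$, so it also proves continuity at every point $(t_0,0)$.

Finally, the Markov property, (3) and dominated convergence give, as $s\downarrow0$,
$$u(t+s,x)=\mathbb E_x\,u(s,X_t)\to\mathbb E_x\,g(X_t)=u(t,x).\qquad\square$$

### Step 2. Time averages solve an ordinary differential equation

Let $\mathcal D$ be the space of smooth complex functions on $\mathbb R$ with compact support in $(0,\infty)$. For $\varphi\in\mathcal D$ put
$$u_\varphi(x)=\int_0^\infty\varphi(t)\,u(t,x)\,dt.$$
This function is Borel, and it is locally bounded by (3).

**Lemma 2.** *For every $\varphi\in\mathcal D$, we have $u_\varphi\in C^2((0,\infty))$ and $u_\varphi''=-m\,u_{\varphi'}$.*

*Proof.* Let $x\in J=[\alpha,\beta]\subset(0,\infty)$, and let $\tau$ be the exit time from $(\alpha,\beta)$. For bounded Borel $f$ on $J$, define the continuous function
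$$
Gf(x)=\int_\alpha^\beta\frac{(x\wedge y-\alpha)(\beta-x\vee y)}{\beta-\alpha}\,f(y)\,m(y)\,dy .
$$
If $f$ is continuous, then $Gf$ is $C^2$, vanishes at $\alpha$ and $\beta$, and satisfies $(Gf)''=-mf$. Itô's formula then gives
$$Gf(x)=\mathbb E_x\,Gf(X_{t\wedge\tau})+\mathbb E_x\int_0^{t\wedge\tau}f(X_s)\,ds.$$
Taking $f=1$ shows that $\mathbb E_x\tau<\infty$. Letting $t\to\infty$ gives the usual Green formula
$$
\mathbb E_x\int_0^\tau f(X_s)\,ds=Gf(x).\tag{4}
$$
Both sides integrate $f$ against finite measures on $J$, so (4) holds for all bounded Borel $f$.

Now put
$$
Y^\varphi_s=\int_0^\infty\varphi(t)\,g(X_{s+t})\,dt=\int_0^\infty\varphi(t-s)\,g(X_t)\,dt .
$$
On every path $\frac{d}{ds}Y_s^\varphi=-Y_s^{\varphi'}$, so
$$
Y_0^\varphi=Y^\varphi_\tau+\int_0^\infty \mathbf 1_{\{s<\tau\}}\,Y_s^{\varphi'}\,ds .
$$
Take expectations, and apply the strong Markov property at $\tau$ and the Markov property at $s$. Everything is absolutely integrable, because $\mathbb E_x\tau<\infty$ and, by (3), $\mathbb E_y(|Y_0^\varphi|+|Y_0^{\varphi'}|)$ is bounded for $y\in J$. Using (4), we obtain
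$$
u_\varphi(x)=\mathbb E_x\,u_\varphi(X_\tau)+Gu_{\varphi'}(x).\tag{5}
$$

The first term on the right is affine in $x$, since $X_\tau\in\{\alpha,\beta\}$ and $\mathbb E_xX_\tau=x$. Thus (5) shows that $u_\varphi$ is continuous on $J$ for every $\varphi\in\mathcal D$. In particular $u_{\varphi'}$ is continuous. Now (5) shows that $u_\varphi$ is $C^2$, with $u_\varphi''=-m\,u_{\varphi'}$. $\square$

### Step 3. One estimate

**Lemma 3.** *Let $J,J'\subset(0,\infty)$ be compact intervals, with $J$ in the interior of $J'$. Let $\xi\in\mathbb R\setminus\{0\}$. Suppose that complex functions $v\in C^2(J')$ and $f\in C(J')$ satisfy $v''=m\,(i\xi v-f)$. Then*
$$
\sup_J|v|\le C\,|\xi|^{-1/4}\,\sup_{J'}\big(|v|+|f|\big),
$$
*where $C$ depends only on $J$, $J'$ and $m$.*

*Proof.* By homogeneity, assume $|v|+|f|\le1$. Fix a smooth real cutoff $\zeta$ that equals $1$ on $J$ and is supported in the interior of $J'$. Then $w=\zeta v$ satisfies
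$$
-w''+i\xi m\,w=m\zeta f+\zeta''v-2(\zeta'v)' .
$$
Multiply by $\bar w$ and integrate by parts:
$$
\int|w'|^2+i\xi\int m|w|^2=\int(m\zeta f+\zeta''v)\,\bar w+2\int\zeta'v\,\bar w' .
$$
Let $A$ be the modulus of the left side. Its real and imaginary parts give
$$\|w'\|_2^2\le A,\qquad |\xi|\,\big(\min_{J'}m\big)\,\|w\|_2^2\le A.$$
By the Cauchy–Schwarz inequality, the right side has modulus at most $C_1(1+\|w'\|_2)$. So $A\le C_1(1+\sqrt A)$, and hence $A\le C_2$. Since $w$ has compact support,
$$
\sup|w|^2\le2\,\|w\|_2\,\|w'\|_2\le C_3\,|\xi|^{-1/2}.
$$
The constants depend only on $J$, $J'$ and $m$, and $w=v$ on $J$. $\square$

### Step 4. Fourier inversion

For $\varphi\in\mathcal D$ let
$$
V_\varphi(\xi,x)=\int_0^\infty e^{-i\xi t}\,\varphi(t)\,u(t,x)\,dt .
$$
Lemma 2, applied to the test function $e^{-i\xi t}\varphi(t)$, says that
$$
\partial_x^2V_\varphi=m\,(i\xi V_\varphi-V_{\varphi'}).\tag{6}
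$$

We claim that for every integer $k\ge0$, every $\varphi\in\mathcal D$ and every compact interval $J\subset(0,\infty)$,
$$
\sup_{x\in J}|V_\varphi(\xi,x)|\le C_{k,\varphi,J}\,(1+|\xi|)^{-k/4}\qquad(\xi\in\mathbb R).\tag{7}
$$
If $k=0$ or $|\xi|\le1$, this follows from (3). Suppose it holds for some $k$. Apply it to both $\varphi$ and $\varphi'$ on a slightly larger interval $J'$. Then (6) and Lemma 3 give it for $k+1$. This proves (7).

By (6), $\partial_x^2V_\varphi$ also decays faster than every power of $|\xi|$, locally uniformly in $x$. So does $\partial_xV_\varphi$, by the elementary inequality
$$\sup_J|v'|\le\frac2{|J|}\sup_J|v|+|J|\sup_J|v''|.$$

Fix $x>0$. Fourier inversion gives
$$
\varphi(t)\,u(t,x)=\frac1{2\pi}\int_{\mathbb R}e^{i\xi t}\,V_\varphi(\xi,x)\,d\xi\tag{8}
$$
for almost every $t>0$. The left side is right-continuous in $t$ by Lemma 1, and the right side is continuous. So (8) holds for every $t>0$.

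The decay lets us differentiate (8) under the integral, twice in $x$ and any number of times in $t$. The resulting derivatives are jointly continuous by dominated convergence. Moreover, (6) becomes
$$
\partial_x^2(\varphi u)=m\,\big(\partial_t(\varphi u)-\varphi'u\big).
$$
Taking $\varphi=1$ near any given $t>0$ shows that $u\in C^{1,2}((0,\infty)^2)$ and $\partial_tu=Lu$. Together with Lemma 1 and (3), this proves (A). $\blacksquare$

## 4. Proof of (B)

One function decides both directions. For $c>0$ let
$$
F(x)=\int_c^\infty(x-y)^+\,(y-c)\,m(y)\,dy,\qquad \Lambda=\int_c^\infty(y-c)\,m(y)\,dy .
$$
Then $F\ge0$ and $F\in C^2([0,\infty))$. Differentiation and monotone convergence give
$$
LF(x)=(x-c)^+,\qquad F(x)/x\uparrow\Lambda\quad\text{as }x\uparrow\infty .
$$
For every $c>0$, condition (i) is equivalent to $\Lambda=\infty$.

**(i)⇒(ii).** Take $c=1$ and $\psi(x)=1+x+F(x)$. Then $L\psi<\psi$ and $\psi(x)/x\to\infty$. For $\varepsilon>0$ put
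$$z=v_1-v_2-\varepsilon e^{-t}\psi.$$
This function is negative on $\{t=T\}\cup\{x=0\}$. It tends to $-\infty$ as $x\to\infty$, uniformly in $t$.

If $z$ were positive somewhere, it would therefore attain its maximum at a point with $t<T$ and $x>0$. There $\partial_tz\le0$ and $Lz\le0$. This contradicts
$$
\partial_tz+Lz\ge\varepsilon e^{-t}(\psi-L\psi)>0 .
$$
So $z\le0$. Let $\varepsilon\downarrow0$.

**(ii)⇒(iii)⇒(iv).** These are immediate from (A).

**(iv)⇒(v).** The function $v(t,x)=x$ solves (1) for $g(x)=x$. Hence $\mathbb E_xX_t=x$ for all $x$ and all $t\le T$. The Markov property extends this to all $t$. A supermartingale with constant expectation is a martingale.

**(v)⇒(i), and the last assertion.** Suppose (i) fails. Given $x>0$, take $c=x/2$. Then $\Lambda<\infty$, and $h(y)=\Lambda y-F(y)$ is nonnegative. By (2),
$$h(X_t)+\int_0^t(X_s-c)^+\,ds$$
is a nonnegative local martingale. Therefore
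$$
\int_0^\infty\mathbb E_x(X_s-c)^+\,ds\le h(x)<\infty .
$$
If $X$ were a $\mathbb P_x$-martingale, the integrand would be at least $x-c>0$ for every $s$. So $X$ is a strict local martingale under $\mathbb P_x$. $\blacksquare$

The proof of the Theorem is complete.

## 5. Supplement: Borel coefficients

The paper [CHSZ] also contains two results, Theorems 2.1 and 3.13, in which $\sigma$ is only Borel and nonzero with $\sigma^{-2}$ locally integrable. They were not used above, but the same function $F$ proves them.

The standard facts in Section 1 hold in this generality. The function $F$ is now $C^1$ with a locally absolutely continuous derivative. Formula (2) remains valid for such functions, by the Itô–Tanaka and occupation time formulas [KS, §3.7].

A *local stochastic solution* is a Borel function $v$ with the boundary values in (1) such that $v(t+s,X_s)$, stopped at $s=T-t$, is a $\mathbb P_x$-local martingale for all $(t,x)$. By the Markov property, $U$ is one.

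**Proposition.** *Let $\sigma$ be Borel and nonzero, with $\sigma^{-2}$ locally integrable.*

1. *On $(0,\infty)$, from any starting point, $X$ is a martingale if and only if (i) holds.*
2. *Condition (i) holds if and only if, for all $T>0$ and all Borel $g$ of linear growth, $U$ is the only local stochastic solution of linear growth.*
3. *On the state space $\mathbb R$, $X$ is a martingale if and only if $\int|x|\,\sigma^{-2}(x)\,dx$ diverges at both $+\infty$ and $-\infty$.*

Other half-lines reduce to part 1 by translation and reflection.

*Proof.* If (i) fails, the last argument of Section 4 applies unchanged, so $X$ is a strict local martingale. For $g(x)=x$ and suitable $T$, the functions $x$ and $U$ are then distinct local stochastic solutions.

Suppose (i) holds. Since $L\psi\le\psi$, the process $e^{-t}\psi(X_t)$ is a nonnegative supermartingale. So $\mathbb E_x\psi(X_\rho)\le e^T\psi(x)$ for all stopping times $\rho\le T$. Because $\psi$ is superlinear, these variables $X_\rho$ are uniformly integrable.

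Hence every local martingale dominated by $K(1+|X|)$ is a martingale. This applies to $X$. It also applies to $v(t+s,X_s)$ for any local stochastic solution $v$ of linear growth, and gives $v=U$. Parts 1 and 2 follow.

On $\mathbb R$, suppose both integrals diverge, and take
$$\psi(x)=C+\int_0^x(x-y)\,|y|\,m(y)\,dy.$$
This function is superlinear at both ends, and $L\psi=|x|\le\psi$ for $C$ large. The preceding argument shows that $X$ is a martingale.

If instead one integral converges, say at $+\infty$, stop $X$ when it reaches $X_0-1$. By part 1 the stopped process is not a martingale, so neither is $X$. $\square$
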